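\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{^{\uparrow}}

\begin{document}
\title{On existence of interval covers for poset representations}
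\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The interval cover of a persistence module is its minimal right approximation by a direct sum of interval modules. It replaces the barcode when the module is not interval-decomposable. So far, its existence has been established by reduction to a finite poset.

We prove that every pointwise finite dimensional persistence module over every poset has an interval cover. The same holds, up to ephemeral modules, for q-tame modules over $\R^n$, and hence for the persistent homology of any continuous map from a compact polyhedron to $\R^n$. Each interval occurs with a finite multiplicity, given by a formula at any one of its elements. As applications, we show that interval-decomposability is detected on finite subposets and is preserved by limits in the interleaving distance. We also show that the theorem does not extend to minimal interval resolutions, and we classify the connected posets over which all modules have such resolutions.
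\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In one-parameter persistent homology, a filtered space is summarized by a barcode. This rests on two structure theorems. Crawley-Boevey \cite{CB} proved that a pointwise finite dimensional (pfd) module over $\R$ is a direct sum of interval modules. Chazal, Crawley-Boevey and de Silva \cite{CCS} proved the same, up to ephemeral modules, for q-tame modules, which is the generality needed for continuous functions. With several parameters there are still decompositions into indecomposables \cite{BCB,BGS}, but the summands need not be interval modules.

Relative homological algebra offers a substitute \cite{AENY,BBH}. One takes the minimal morphism $V\to M$ from an interval-decomposable module through which all morphisms from interval modules factor. This \emph{interval cover} is unique, so its summands form a multiset of intervals canonically attached to $M$. Iterating on kernels gives the \emph{interval resolution}. Over a finite poset both exist, since there are only finitely many intervals, and they are by now well understood \cite{AET,Asa,Aok}.

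Over infinite posets, existence is the first problem. Blanchette, Desrochers, Hanson and Scoccola \cite{BDHS} settled it for finitely presentable modules over finite products of totally ordered sets. They also record an example of Aoki in which a finitely presentable module has no finitely presentable interval approximation. Aoki and Tada \cite[Theorem 4.10]{AT} proved that induction from an aligned interior system of an arbitrary poset preserves interval covers whenever they exist. To our knowledge, all existing constructions pass through a finite subposet. They do not reach the two classes of modules on which the one-parameter theory is built.

The purpose of this paper is to prove existence for both classes. Our main result, Theorem \ref{thm:main}, says that \emph{every pfd module $M$ over every poset has an interval cover}. It has the form
\begin{equation}\label{eq:intro}
 \bigoplus_{S}\I_S^{\,\beta_M(S)}\longrightarrow M,
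 \qquad
 \beta_M(S)=\dim\Big(E_y(S)\Big/\sum_{T\succ_y S}E_y(T)\Big)<\infty .
\end{equation}
Here $y$ is any element of the interval $S$, and $E_y(S)\subseteq M(y)$ consists of the values at $y$ of the morphisms $\I_S\to M$. The sum runs over the intervals $T\neq S$ admitting a morphism $\I_S\to\I_T$ which is non-zero at $y$. The same theorem applies to q-tame modules over $\R^n$, up to ephemeral modules. Infinite direct sums cannot be avoided: a piecewise linear module over $\R^2$ of pointwise dimension at most two can require a continuum of intervals (Example \ref{ex:PL}).

Existence does not follow from the usual criterion for covers \cite{Eno}, which needs a class closed under direct limits. Our proof has two steps. We first lift a morphism $\I_S\to M$ at a single element, by a maximality argument. We then assemble these partial lifts into a pointwise finite sum, using a triangular family in $\Hom(\I_S,M)$. The spaces $E_y(S)$ are modeled on the functorial filtrations in \cite{CB}. For finite posets, \eqref{eq:intro} is the usual description of relative Betti numbers in degree zero, see \cite{Asa}. Related covers appear in work of Miller \cite{Mil} on upset presentations and of Hyry and Puuska \cite{HP} on flat covers, but these are not approximations by all interval modules.

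As applications, we prove that a pfd module is interval-decomposable as soon as its finite restrictions are (Theorem \ref{thm:local}). Over $\R^n$, we prove that every interval in \eqref{eq:intro} is visible in the covers of any approximating sequence of modules, and that interval-decomposability passes to limits (Theorem \ref{thm:limit}). These statements are qualitative. We make no claim of bottleneck stability, which already fails for interval-decomposable modules \cite{BL}.

In the last section we show that the main theorem is sharp in two directions.
\begin{enumerate}[$\bullet$]
\item Over a connected poset, all modules have interval covers if and only if the poset is well-partially-ordered (Theorem \ref{thm:wpo}). So a finiteness assumption on the module is needed.
\item Over a finite product of totally ordered sets with at least two infinite factors, all pfd modules have interval resolutions if and only if the factors are all well-ordered or all reverse well-ordered (Theorem \ref{thm:grid}). Thus resolutions exist over $\N^n$, while over $\mathbb{Z}^2$ and $\R^2$ the construction can stop after the cover.
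\end{enumerate}

\medskip\noindent
{\bf Notation.}
All vector spaces are over an arbitrary field $k$. For a subset $S$ of a poset, $S\up$ is the upset generated by $S$. Subsets carry the induced order, so we may speak of upsets and down sets of $S$. A poset is \emph{filtered} if each finite subset has an upper bound. We write $\mathbf 1=(1,\ldots,1)\in\R^n$.

\section{Preliminaries}

This section fixes the terminology and introduces a setting which contains both pfd and q-tame modules.

\subsection{Interval modules and interval covers}

Let $P$ be a poset. A \emph{module} over $P$ is a functor $M$ from $P$ to vector spaces. It is \emph{pfd} if each $M(x)$ is finite dimensional. For a convex subset $S$, the module $\I_S$ has value $k$ on $S$ and $0$ elsewhere, with identity maps inside $S$. An \emph{interval} is a non-empty connected convex subset, and then $\End(\I_S)=k$. A module is \emph{interval-decomposable} if it is a possibly infinite direct sum of interval modules. For convex $S$, the module $\I_S$ is the direct sum of the interval modules of its connected components.

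For $f\colon\I_S\to M$, we write $f(x)\in M(x)$ for the image of $1$, with $f(x)=0$ for $x\notin S$. We put $\supp f=\{x\mid f(x)\neq0\}$. A family of vectors $w(x)\in M(x)$ indexed by a subset of $P$ is \emph{compatible} if $M(x\leq x')w(x)=w(x')$ for all $x\leq x'$ in that subset. We use the following facts freely.
\begin{itemize}
\item A down set (resp., upset) $C$ of a convex set $S$ gives a quotient (resp., submodule) $\I_C$ of $\I_S$.
\item The support of $f\colon\I_S\to M$ is a down set of $S$, and $f$ is the quotient map onto $\I_{\supp f}$ followed by an injection. If $M=\I_T$, then $\supp f$ is also an upset of $T$.
\item For upsets $Z\subseteq U$ of $P$, the morphisms $\I_{U\setminus Z}\to M$ are the compatible families on $U$ which vanish on $Z$. Every convex $S$ has this form, with $U=S\up$ and $Z=S\up\setminus S$.
\end{itemize}

\begin{definition}\label{def:cover}
A morphism $\varphi\colon V\to M$ with $V$ interval-decomposable is an \emph{interval approximation} if every morphism from an interval module to $M$ factors through it. It is an \emph{interval cover} if it is also \emph{right minimal}, meaning that $\varphi\kappa=\varphi$ holds only for invertible $\kappa\in\End(V)$. We say that $M$ has an \emph{interval resolution} if there are modules $M=K_0,K_1,K_2,\ldots$ and interval covers $V_i\to K_i$ with kernel $K_{i+1}$.
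\end{definition}

Thus our resolutions are minimal by definition, as in \cite{AT}. An interval cover is unique up to isomorphism and is a direct summand of every interval approximation. It is surjective, since $\Hom(\I_{x\up},M)=M(x)$.

\begin{lemma}\label{lem:linear}
Consider a system of linear equations over $k$, each involving finitely many unknowns. If every finite subsystem has a solution, then so does the system.
\end{lemma}

\begin{proof}
Regard the left-hand sides as vectors in the space with basis the unknowns. By assumption, the right-hand sides define a linear functional on their span. Any extension to the whole space is a solution.
\end{proof}

\subsection{Approximating relations}

The next notion comes from domain theory; see \cite{HH} for the use of such relations in persistence. A reader interested only in pfd modules can take $\ll$ to be $\leq$ and omit the words open, continuous and regular.

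\begin{definition}
An \emph{approximating relation} on $P$ is a relation $\ll$ with the following properties.
\begin{enumerate}[\rm (a)]
\item $x\ll y$ implies $x\leq y$, and $x'\leq x\ll y\leq y'$ implies $x'\ll y'$.
\item If $x_1,\ldots,x_m\ll y$ with $m\geq0$, then there is $x\ll y$ such that $x_i\ll x$ for all $i$.
\end{enumerate}
\end{definition}

Fix such a relation. For a module $M$ and an upset $U$, put
\[
 M^{\circ}(y):=\colim_{x\ll y}M(x),\qquad
 U^{\circ}:=\{y\mid x\ll y\text{ for some }x\in U\}.
\]
We call $M$ \emph{continuous} if the natural map $M^\circ\to M$ is an isomorphism, and $U$ \emph{open} if $U^\circ=U$. Each $U^\circ$ is open by (b), and unions of open upsets are open. The colimits above are filtered, so $M\mapsto M^\circ$ is exact. Hence, for upsets $Z\subseteq U$,
\begin{equation}\label{eq:interior}
 (\I_{U\setminus Z})^\circ\cong\I_{U^\circ\setminus Z^\circ}.
\end{equation}

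\begin{definition}
A module $M$ is \emph{q-tame} if $M(x\leq y)$ has finite rank whenever $x\ll y$. It is \emph{admissible} if it is continuous and q-tame. A convex set $S$ is \emph{regular} if $\I_S$ is continuous. A \emph{regular interval cover} is defined as in Definition \ref{def:cover}, using only regular intervals, both as summands of $V$ and as test objects.
\end{definition}

\begin{example}\label{ex:two}
\begin{enumerate}[\rm (1)]
\item Let $\ll$ be $\leq$. Then all modules are continuous and all convex sets are regular. Admissible means pfd, and regular interval covers are interval covers.
\item Let $P=\R^n$, and let $x\ll y$ mean $x_i<y_i$ for all $i$. Then $U^\circ$ is the Euclidean interior and q-tame has its usual meaning. If $M$ is q-tame, then $M^\circ$ is admissible. The kernel and cokernel of $M^\circ\to M$ are \emph{ephemeral}, that is, their structure maps vanish for $x\ll y$. Thus $M$ and $M^\circ$ are isomorphic in the observable category \cite{CCS,BP,BGS}.

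For a continuous map $f\colon X\to\R^n$ on a compact polyhedron, the module $x\mapsto H_i(\{f\leq x\};k)$ is q-tame. Indeed, if $x\ll y$, then a finite subcomplex of a subdivision of $X$ lies between the two sublevel sets.
\end{enumerate}
\end{example}

\begin{lemma}\label{lem:regular}
\begin{enumerate}[\rm (1)]
\item If $N$ is continuous and $U$ is an open upset, then the zero set of a compatible family on $U$ with values in $N$ is an open upset.
\item If $Z\subseteq U$ are open upsets, then $U\setminus Z$ is regular. Conversely, if $S$ is regular, then $S\up$ and $S\up\setminus S$ are open.
\item If $S$ is regular, then so are its components, and so is the support of any morphism from $\I_S$ to a continuous module.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $w(y)=0$ and choose $x\in U$ with $x\ll y$. Since $N^\circ(y)\to N(y)$ is injective, $w(x)$ is zero in the filtered colimit $N^\circ(y)$. So $w(x')=0$ for some $x\leq x'\ll y$.

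(2) The first claim follows from \eqref{eq:interior}. If $S$ is regular, then each $y\in S$ has some $x\in S$ with $x\ll y$, so $S\up$ is open. Now apply (1) to the quotient map $\I_{S\up}\to\I_S$.

(3) Direct summands of continuous modules are continuous. The claim on supports follows from (1) and (2).
\end{proof}

\section{Construction of interval covers}

In this section we prove the main theorem. We fix a poset $P$, an approximating relation $\ll$ and a continuous module $M$.

\subsection{Bars and their multiplicities}\label{subsec:bars}

For intervals $S,T$ containing $y$, write $S\preceq_yT$ if some morphism $\I_S\to\I_T$ is non-zero at $y$. This is a partial order. Indeed, if $S\preceq_yT\preceq_yS$, then a non-zero scalar endomorphism of $\I_S$ factors through $\I_T$. So $S\subseteq T$, and $T\subseteq S$ by symmetry. For convex $S$, put
\[
 E_y(S):=\{f(y)\mid f\in\Hom(\I_S,M)\}\subseteq M(y).
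\]
It depends only on the component of $S$ containing $y$. If $S\preceq_yT$, then $E_y(T)\subseteq E_y(S)$.

\begin{definition}
Let $S$ be a regular interval. A morphism $\I_S\to M$ is \emph{radical} if it factors through a direct sum of modules $\I_T$ with regular intervals $T\neq S$. The radical morphisms form a subspace $\Rad(S)$. We put
\[
 \beta_M(S):=\dim\big(\Hom(\I_S,M)/\Rad(S)\big)
\]
and call $S$ a \emph{bar} of $M$ if $\beta_M(S)\neq0$. For $y\in S$, let $E_y^-(S)$ be the sum of the $E_y(T)$ over all regular intervals $T\succ_yS$.
\end{definition}

\begin{lemma}\label{lem:top}
Let $S$ be a regular interval. Every non-injective morphism $\I_S\to M$ is radical. For each $y\in S$, evaluation at $y$ induces an isomorphism
\[
 \Hom(\I_S,M)/\Rad(S)\xrightarrow{\ \sim\ }E_y(S)/E_y^-(S).
\]
In particular, if $S$ is a bar and $T\succ_yS$ is regular, then $E_y(T)\subsetneq E_y(S)$.
\end{lemma}

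\begin{proof}
A non-injective $f$ factors through $\I_{\supp f}$. The components of $\supp f$ are regular and differ from $S$, so $f$ is radical.

Suppose that $f$ factors as $\I_S\xrightarrow{(g_i)}\bigoplus_i\I_{T_i}\xrightarrow{(h_i)}M$ with regular $T_i\neq S$. Then $f(y)$ is the finite sum of the vectors $(h_ig_i)(y)$ with $g_i(y)\neq0$. Thus $f(y)\in E_y^-(S)$.

Conversely, suppose that $f(y)=\sum_{i=1}^mh_i(y)$ with $h_i\colon\I_{T_i}\to M$ and regular $T_i\succ_yS$. Choose $g_i\colon\I_S\to\I_{T_i}$ with $g_i(y)=1$. Then $f-\sum_i h_ig_i$ vanishes at $y$, so it is radical. Hence $f$ is radical.
\end{proof}

For each regular interval $S$, choose a set $\mathcal B_S\subseteq\Hom(\I_S,M)$ representing a basis modulo $\Rad(S)$. Our candidate for the cover is
\begin{equation}\label{eq:phi}
 \varphi\colon V:=\bigoplus_S\bigoplus_{b\in\mathcal B_S}\I_S\longrightarrow M,
\end{equation}
which is $b$ on the summand indexed by $b$. Its minimality comes from a pointwise form of the T-nilpotence argument of Bass \cite{Bas}.

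\begin{lemma}\label{lem:nakayama}
Let $W=\bigoplus_i\I_{S_i}$, and assume that for no $y$ do the intervals $S_i$ contain an infinite ascending chain for $\prec_y$. If $\rho\in\End(W)$ has zero component $\I_{S_i}\to\I_{S_j}$ whenever $S_i=S_j$, then $1-\rho$ is invertible.
\end{lemma}

\begin{proof}
Let $e_i$, for $y\in S_i$, be the standard basis of $W(y)$. Then $\rho(e_i)$ is a finite combination of vectors $e_j$ with $S_j\succ_yS_i$. By Noetherian induction, each $e_i$ is killed by a power of $\rho$. So $\sum_{m\geq0}\rho^m$ is defined on $W(y)$ and is inverse to $1-\rho$.
\end{proof}

\begin{lemma}\label{lem:minimal}
\begin{enumerate}[\rm (1)]
\item If the bars of $M$ contain no infinite ascending chain for any $\prec_y$, then $\varphi$ is right minimal.
\item Let $\psi\colon W\to M$ be any regular interval cover. Then $\I_S$ occurs at most $\beta_M(S)$ times in a decomposition of $W$.
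\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\varphi\kappa=\varphi$ and put $\rho=1-\kappa$, so that $\varphi\rho=0$. Fix $b\in\mathcal B_S$. The components of $\rho$ from the summand $b$ to the summands $b'\in\mathcal B_S$ are scalars $c_{b'}$. Evaluating at an element of $S$ shows that only finitely many are non-zero. Since $\varphi\rho=0$, the morphism $\sum c_{b'}b'$ is radical. So all $c_{b'}$ vanish, and Lemma \ref{lem:nakayama} applies.

(2) Let $\iota_i$ and $\pi_i$ be the inclusions and projections of the summands $\I_S$. We show that the $\psi\iota_i$ are linearly independent modulo $\Rad(S)$. Otherwise there is a finite sum $\iota=\sum c_i\iota_i$, say with $c_1=1$, such that $\psi\iota$ is radical. Since $\psi$ is an approximation, $\psi\iota=\psi r$ for some $r\colon\I_S\to W$ which factors through a direct sum of modules $\I_T$ with $T\neq S$. The antisymmetry of $\preceq_y$ gives $\pi_1r=0$. Then $\kappa=1-(\iota-r)\pi_1$ satisfies $\psi\kappa=\psi$ and $\pi_1\kappa=0$. This contradicts right minimality.
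\end{proof}

\subsection{Lifting at a single element}

For the rest of this section, $M$ is admissible. Let $Z\subseteq U$ be open upsets. For each $x\in U$, choose $x^-\in U$ with $x^-\ll x$, and let $L_x$ be the image of $M(x^-\leq x)$. This space is finite dimensional, and
\begin{equation}\label{eq:system}
 \Hom(\I_{U\setminus Z},M)=\Big\{w\in\prod_{x\in U}L_x\ \Big|\ w\text{ is compatible and vanishes on }Z\Big\}.
\end{equation}
After choosing bases of the $L_x$, the conditions in \eqref{eq:system} are homogeneous linear equations, each in finitely many coordinates. In particular, $E_y(S)$ is finite dimensional for regular $S$.

\begin{lemma}\label{lem:finite}
Let $Z\subseteq U$ be open upsets and $y\in U$.
\begin{enumerate}[\rm (1)]
\item There is a finite set $A\subseteq U$ containing $y$ such that $w(y)\in E_y(U\setminus Z)$ for every compatible family $w$ on $A$ which vanishes on $A\cap Z$.
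\item Suppose that $(U,Z)$ is the union of a chain of pairs of upsets $Z_\lambda\subseteq U_\lambda$, ordered by inclusion in both entries. If $y\in U_\lambda$ and $E_y(U_\lambda\setminus Z_\lambda)=E$ for all $\lambda$, then $E_y(U\setminus Z)=E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For finite $F\subseteq U$ containing $y$, let $E_F\subseteq L_y$ be the space of values at $y$ of the compatible families in $\prod_{x\in F}L_x$ which vanish on $F\cap Z$. It decreases as $F$ grows. Choose $F$ with $\dim E_F$ minimal, so that $E_{F'}=E_F$ for all $F'\supseteq F$. For $v\in E_F$, every finite part of the system \eqref{eq:system} has a solution with $w(y)=v$. By Lemma \ref{lem:linear}, $v\in E_y(U\setminus Z)$.

Now put $A=F\cup\{x^-\mid x\in F\}$. A compatible family on $A$ has $w(x)\in L_x$ for all $x\in F$. If it vanishes on $A\cap Z$, then $w(y)\in E_F$.

(2) Restricting families gives $E_y(U\setminus Z)\subseteq E$. For large $\lambda$ we have $A\subseteq U_\lambda$ and $A\cap Z\subseteq Z_\lambda$, so (1) gives the other inclusion.
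\end{proof}

\begin{lemma}\label{lem:maximal}
Let $S$ be a regular interval, $y\in S$ and $E:=E_y(S)\neq0$. Then the set
\[
 \mathcal S:=\{T\mid T\text{ is a regular interval},\ S\preceq_yT,\ E_y(T)=E\}
\]
has a maximal element for $\preceq_y$.
\end{lemma}

\begin{proof}
Call $T\in\mathcal S$ \emph{reduced} if no proper down set of $T$ lies in $\mathcal S$. We need two observations.

(i) \emph{Each $T\in\mathcal S$ has a down set which is a reduced member of $\mathcal S$.} Put $U=T\up$. By Lemma \ref{lem:finite}(2) and Zorn's lemma, there is a maximal open upset $Z$ with $U\setminus T\subseteq Z\subseteq U$ and $E_y(U\setminus Z)=E$. Since $E\neq0$, we have $y\notin Z$. The component $T_0$ of $U\setminus Z$ containing $y$ is a down set of $T$ and lies in $\mathcal S$. Let $C\in\mathcal S$ be a down set of $T_0$. Then $U\setminus C$ contains $Z$, and it is open by Lemma \ref{lem:regular}(1) applied to $\I_U\to\I_C$. By maximality $U\setminus C=Z$, so $C=T_0$.

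(ii) \emph{If $R,R'\in\mathcal S$, $R$ is reduced and $R\preceq_yR'$, then $R$ is an upset of $R'$.} Take $g\colon\I_R\to\I_{R'}$ with $g(y)\neq0$, and let $C$ be the component of $\supp g$ containing $y$. It is a regular interval, a down set of $R$ and an upset of $R'$. From $R\preceq_yC\preceq_yR'$ we get $C\in\mathcal S$. Hence $C=R$.

We now apply Zorn's lemma to the reduced members of $\mathcal S$, which exist by (i). Let $(T_\lambda)$ be a non-empty chain of them for $\preceq_y$. By (ii), each $T_\lambda$ is an upset of the later ones. So the pairs of open upsets $(T_\lambda\up,T_\lambda\up\setminus T_\lambda)$ increase, and their union $(U,Z)$ satisfies $U\setminus Z=\bigcup_\lambda T_\lambda=:T$. Thus $T$ is a regular interval having each $T_\lambda$ as an upset, and $T\in\mathcal S$ by Lemma \ref{lem:finite}(2). If $C\in\mathcal S$ is a down set of $T$, then $T_\lambda\preceq_yT\preceq_yC$, so $T_\lambda\subseteq C$ for all $\lambda$ by (ii). Therefore $T$ is reduced, and it is an upper bound of the chain.

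Let $T$ be maximal among the reduced members, and let $T\preceq_yT'\in\mathcal S$. By (i), $T'\preceq_yT''$ for some reduced $T''$. Then $T''=T$, and so $T'=T$.
\end{proof}

\begin{proposition}\label{prop:point}
Let $S$ be a regular convex set, $y\in S$ and $v\in E_y(S)$. Then there is $g\colon\I_S\to V$ such that $(\varphi g)(y)=v$.
\end{proposition}

\begin{proof}
We use induction on $\dim E_y(S)$, the case of dimension zero being trivial. We may replace $S$ by its component containing $y$. Take a maximal $T$ as in Lemma \ref{lem:maximal}. By Lemma \ref{lem:top}, we can write
\[
 v=\sum_{b\in\mathcal B_T}c_b\,b(y)+v_1+\cdots+v_m,\qquad v_i\in E_y(T_i),
\]
with regular intervals $T_i\succ_yT$. The maximality of $T$ gives $\dim E_y(T_i)<\dim E_y(S)$. By induction, $v_i=(\varphi g_i)(y)$ for some $g_i\colon\I_{T_i}\to V$. The first sum equals $(\varphi g_0)(y)$ for the morphism $g_0=(c_b)_b\colon\I_T\to V$. Put $T_0=T$ and choose $u_i\colon\I_S\to\I_{T_i}$ with $u_i(y)=1$. Then $g=\sum_{i=0}^mg_iu_i$ is as required.
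\end{proof}

\subsection{The existence theorem}

We can now state our main result. Note that there is no assumption on the poset or on the field.

\begin{theorem}\label{thm:main}
Let $M$ be an admissible module. Then the following hold.
\begin{enumerate}[\rm (a)]
\item The morphism $\varphi\colon\bigoplus_S\I_S^{\,\beta_M(S)}\to M$ in \eqref{eq:phi} is a regular interval cover.
\item We have $\beta_M(S)=\dim\big(E_y(S)/E_y^-(S)\big)<\infty$ for every regular interval $S$ and every $y\in S$. Moreover, $\varphi$ is injective on each summand $\I_S$.
\item $M$ is interval-decomposable if and only if $\varphi$ is an isomorphism.
\end{enumerate}
In particular, every pfd module over every poset has an interval cover, and $N^\circ$ has a regular interval cover for every q-tame module $N$ over $\R^n$.
\end{theorem}

For finite posets, the injectivity in (b) is due to \cite{AET,Asa}.

\begin{proof}
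Part (b) follows from Lemma \ref{lem:top} and \eqref{eq:system}. If $M$ is interval-decomposable, then its summands are regular and its identity is a regular interval cover. So (c) follows from (a) and the uniqueness of covers.

We prove (a). Along an ascending chain of bars for $\prec_y$, the finite dimensional spaces $E_y$ strictly decrease by Lemma \ref{lem:top}. Thus $\varphi$ is right minimal by Lemma \ref{lem:minimal}(1). It remains to show that, for a regular interval $S$, every element of $W:=\Hom(\I_S,M)$ factors through $\varphi$.

\smallskip\noindent
\emph{Step 1: a triangular family in $W$.}
Describe $W$ as in \eqref{eq:system}, with $U=S\up$ and $Z=U\setminus S$. Choose a well-ordering of the set $U$, unrelated to $\leq$, and an ordered basis of each $L_x$. Let $\xi_i\colon W\to k$ ($i\in I$) be the coordinate functionals, and let $x_i\in U$ be the element to which $\xi_i$ belongs. We well-order $I$ first by $x_i$ and then by the position in the basis.

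Let $J$ be the set of $j\in I$ such that $\xi_j$ is not in the span of the $\xi_i$ with $i<j$. The $\xi_j$ with $j\in J$ are linearly independent. By transfinite induction,
\begin{equation}\label{eq:span}
 \text{each $\xi_i$ is a finite linear combination of the $\xi_j$ with $j\in J$ and $j\leq i$.}
\end{equation}
For $j\in J$, let $\theta_j$ be the linear functional on the span of all $\xi_i$ with $\theta_j(\xi_{j'})=\delta_{jj'}$ for $j'\in J$. Each equation in \eqref{eq:system} is a finite linear relation among the $\xi_i$, so it is satisfied by the scalars $\theta_j(\xi_i)$. These scalars are therefore the coordinates of an element $e_j\in W$. By \eqref{eq:span}, we have:
\begin{itemize}
\item $\xi_j(e_j)=1$, and $\xi_i(e_j)=0$ for all $i<j$;
\item each $x\in P$ lies in only finitely many of the sets $S_j:=\supp e_j$.
\end{itemize}
For the second point, note that only finitely many coordinates belong to $x$. By the first point, $S_j$ contains $x_j$ and no element preceding $x_j$ in the well-ordering.

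\smallskip\noindent
\emph{Step 2: replacing $e_j$ by a morphism which lifts.}
The set $S_j$ is regular by Lemma \ref{lem:regular}(3), and $e_j(x_j)\in E_{x_j}(S_j)$. Proposition \ref{prop:point} gives $g_j\colon\I_{S_j}\to V$ with $(\varphi g_j)(x_j)=e_j(x_j)$. Let $h_j\colon\I_S\to V$ be the composite of $g_j$ with the quotient map $\I_S\to\I_{S_j}$, and put $f_j=\varphi h_j\in W$. Both $h_j$ and $f_j$ vanish outside $S_j$, and $f_j(x_j)=e_j(x_j)$. Hence
\begin{equation}\label{eq:triangular}
 \xi_j(f_j)=1\quad\text{and}\quad\xi_i(f_j)=0\ \text{ for all }i<j.
\end{equation}

\smallskip\noindent
\emph{Step 3: summation.}
Given $f\in W$, define scalars $c_j$ ($j\in J$) by the transfinite recursion
\[
 c_j:=\xi_j(f)-\sum_{j'\in J,\ j'<j}c_{j'}\,\xi_j(f_{j'}).
\]
The sum is finite, since $x_j$ lies in only finitely many $S_{j'}$. For the same reason, $h:=\sum_{j\in J}c_jh_j$ is a finite sum at each element of $P$. So it is a morphism $\I_S\to V$. By \eqref{eq:triangular}, $\xi_j(\varphi h)=\xi_j(f)$ for all $j\in J$. By \eqref{eq:span}, the same holds for all coordinates. Thus $f=\varphi h$.
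\end{proof}

\begin{remark}
In \cite{AT,BDHS}, the module, its cover and the test objects are all finitely presentable. Over an upper-semilattice, an interval cover $\psi\colon W\to M$ in that sense is also one in our sense. Indeed, lifting $f\colon\I_S\to M$ is a linear system in unknowns from the finite dimensional spaces $W(x)$, $x\in S\up$. For finite $F\subseteq S\up$, the module $\I_{F\up\setminus(F\setminus S)\up}$ is finitely presentable. So the restriction of $f$ to $F\up$ lifts, which solves the equations involving only $F$. Now apply Lemma \ref{lem:linear}.
\end{remark}

The preservation theorem of Aoki and Tada now holds for pfd modules with no existence assumption. We refer to \cite{AT} for aligned interior systems. We use only that the induction functor $\Ind_Q$ is then the pullback along a floor map $P\to Q$, that it is fully faithful and sends interval modules to interval modules, and that its left adjoint preserves interval-decomposability \cite[Proposition 4.4]{AT}.

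\begin{corollary}
Let $Q$ be an aligned interior system of $P$, and let $M$ be a pfd module over $Q$. The bars of $\Ind_QM$ are the preimages of the bars of $M$ under the floor map, with the same multiplicities.
\end{corollary}

\begin{proof}
Let $\varphi$ be the interval cover of $M$. As in \cite[Theorem 4.10]{AT}, the morphism $\Ind_Q\varphi$ is an interval approximation by adjunction, and it is right minimal by full faithfulness.
\end{proof}

\section{A limit property of bars}

In this section we compare the bars of a module with those of its finite restrictions and of nearby modules. Both comparisons rest on one lemma.

Let $M$ be admissible and $y\in P$. Fix an ultrafilter on a set of indices $\alpha$. For subsets $X_\alpha\subseteq P$, let $\lim X_\alpha$ be the set of elements lying in $X_\alpha$ for almost all $\alpha$. Suppose that we are given subposets $Q_\alpha$ with $\lim Q_\alpha=P$, intervals $T_\alpha$ of $Q_\alpha$ containing $y$, and morphisms $w_\alpha\colon\I_{T_\alpha}\to M|_{Q_\alpha}$. Put
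\[
 U_\alpha=T_\alpha\up\cap Q_\alpha,\quad Z_\alpha=U_\alpha\setminus T_\alpha,\quad
 U=\lim U_\alpha,\quad Z=\lim Z_\alpha,\quad T=U^\circ\setminus Z^\circ.
\]
Then $Z\subseteq U$ are upsets of $P$, and $T$ is regular.

\begin{lemma}\label{lem:limit}
Let $S=\lim S_\alpha$ be a regular interval, where $S_\alpha\subseteq Q_\alpha$ is convex. Suppose that, for almost all $\alpha$, there is $c_\alpha\colon\I_{S_\alpha}\to\I_{T_\alpha}$ with $c_\alpha(y)\neq0$.
\begin{enumerate}[\rm (1)]
\item We have $y\in T$, and the component $T_y$ of $T$ containing $y$ satisfies $S\preceq_yT_y$.
\item If $w_\alpha(y)\notin E_y^-(S)$ for almost all $\alpha$, then $T_y=S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $\lim\supp c_\alpha$ contains $y$. It is a down set of $S$ and an upset of $\lim T_\alpha=U\setminus Z$, since these conditions involve only two elements at a time. So there is a morphism $\I_S\to\I_{U\setminus Z}$ which is non-zero at $y$. As $\I_S$ is continuous, it factors through $(\I_{U\setminus Z})^\circ\cong\I_T$.

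(2) Take the finite set $A$ of Lemma \ref{lem:finite}(1) for the pair $Z^\circ\subseteq U^\circ$. For almost all $\alpha$ we have $A\subseteq U_\alpha$ and $A\cap Z^\circ\subseteq Z_\alpha$, and hence $w_\alpha(y)\in E_y(T_y)$. So $E_y(T_y)\not\subseteq E_y^-(S)$. Together with (1), this forces $T_y=S$.
\end{proof}

Suppose that $M$ is not interval-decomposable. By Theorem \ref{thm:main}(c), the surjection $\varphi$ has a non-zero kernel vector at some $y$. Let $S_1,\ldots,S_m$ be the distinct bars occurring in this vector, numbered so that $S_1$ is minimal among them for $\preceq_y$. Grouping the terms by bars and using Lemma \ref{lem:top}, we obtain morphisms $f_i\colon\I_{S_i}\to M$ with
\begin{equation}\label{eq:relation}
 f_1(y)=f_2(y)+\cdots+f_m(y),\qquad f_1(y)\notin E_y^-(S_1),\qquad S_i\not\preceq_yS_1\ \ (i>1).
\end{equation}

\begin{theorem}\label{thm:local}
A pfd module over any poset is interval-decomposable if and only if its restrictions to all finite subposets are interval-decomposable.
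\end{theorem}

\begin{proof}
Restriction preserves interval-decomposability. For the converse, take $\ll$ to be $\leq$ and suppose that \eqref{eq:relation} holds. Use the finite subsets $Q\ni y$ as indices, with an ultrafilter such that $\lim Q=P$.

Decompose $M|_Q$ into interval modules. Since $f_1(y)\notin E_y^-(S_1)$, there is a summand $\I_{T_Q}$, with inclusion $w_Q$ and projection $p_Q$, such that $(p_Qf_1)(y)\neq0$ and $w_Q(y)\notin E_y^-(S_1)$. By \eqref{eq:relation}, $(p_Qf_i)(y)\neq0$ for some $i>1$. One value of $i$ works for almost all $Q$.

Apply Lemma \ref{lem:limit} to $S_1=\lim(S_1\cap Q)$ and to $S_i=\lim(S_i\cap Q)$. It gives $S_i\preceq_yT_y=S_1$, which contradicts \eqref{eq:relation}.
\end{proof}

For totally ordered sets, this and Gabriel's theorem recover the barcode theorem of \cite{CB,BCB}.

Next, let $P=\R^n$ with the relation of Example \ref{ex:two}(2), and put $N[\eps](x)=N(x+\eps\mathbf1)$. Recall that $M$ and $N$ are \emph{$\eps$-interleaved} if there are morphisms $M\to N[\eps]$ and $N\to M[\eps]$ whose two composites are the structure maps.

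\begin{theorem}\label{thm:limit}
Let $M,M_1,M_2,\ldots$ be admissible modules over $\R^n$. Suppose that $M$ and $M_j$ are $\eps_j$-interleaved, where $\eps_j\to0$.
\begin{enumerate}[\rm (a)]
\item Let $S$ be a bar of $M$. Along a subsequence, there are bars of the $M_j$ whose indicator functions converge almost everywhere to that of a regular convex set having $S$ as a component.
\item If all $M_j$ are interval-decomposable, then so is $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $N_j=M_j[-\eps_j]$, and let $\varphi_j\colon V_j\to N_j$ be its regular interval cover. The interleavings give morphisms $M[-2\eps_j]\xrightarrow{a_j}N_j\xrightarrow{b_j}M$ whose composite is the structure map.

Let $S$ be a regular interval and $f\colon\I_S\to M$. By Lemma \ref{lem:regular}(2), the indicator functions of $S+2\eps_j\mathbf1$ converge pointwise to that of $S$. Lift $a_j\circ f[-2\eps_j]$ to a morphism $f^{(j)}\colon\I_{S+2\eps_j\mathbf1}\to V_j$. For $y\in S$ and large $j$, we have $(b_j\varphi_jf^{(j)})(y)=f(y)$.

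Suppose that $f(y)\notin E_y^-(S)$. Then, for large $j$, there is a summand $\I_{T_j}$ of $V_j$ with two properties: the component of $f^{(j)}$ in it is non-zero at $y$, and the restriction $w_j$ of $b_j\varphi_j$ to it satisfies $w_j(y)\notin E_y^-(S)$. For any non-principal ultrafilter, Lemma \ref{lem:limit} with $Q_j=P$ gives $T_y=S$.

(a) Choose such an $f$ and such $T_j$. Before choosing the ultrafilter, pass to a subsequence along which the membership of each rational point in $U_j$ and in $Z_j$ is eventually constant.

If $x\in U^\circ$, there is a rational point $q\leq x$ in $U$, so $x+\eps_j\mathbf1\in U_j$ for large $j$. If $x$ is outside the closure of $U$, there is a rational point $q\gg x$ outside $U$, so $x+\eps_j\mathbf1\notin U_j$ for large $j$. The same holds for $Z$. The boundary of an upset meets each line parallel to $\mathbf1$ at most once, so it has measure zero. Hence the bars $T_j-\eps_j\mathbf1$ of $M_j$ converge almost everywhere to $T$.

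(b) Suppose that \eqref{eq:relation} holds, and apply the above construction to $f_1$. Since $M$ is continuous, the equality $f_1=f_2+\cdots+f_m$ already holds at $y-2\eps_j\mathbf1$ for large $j$. Each $\varphi_j$ is now an isomorphism, so $f_1^{(j)}(y)=\sum_{i>1}f_i^{(j)}(y)$. Thus, for some $i>1$ and almost all $j$, the component of $f_i^{(j)}$ in $\I_{T_j}$ is non-zero at $y$. Lemma \ref{lem:limit} gives $S_i\preceq_yT_y=S_1$, a contradiction.
\end{proof}

\section{Existence of interval resolutions for certain classes of posets}

The kernel of the interval cover of a pfd module need not be pfd, so Theorem \ref{thm:main} cannot simply be iterated. In this last section we examine when it can. From now on $\ll$ is $\leq$, so Subsection \ref{subsec:bars} applies to every module.

\subsection{Well-partially-ordered sets}

A poset is \emph{well-partially-ordered} if it has no infinite sequence $a_1,a_2,\ldots$ with $a_i\not\leq a_j$ for all $i<j$. In each subset of such a poset, ascending chains of upsets and descending chains of down sets stabilize. The next result is an analogue of the characterization of perfect rings in \cite{Bas}.

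\begin{theorem}\label{thm:wpo}
For a connected poset $P$, the following conditions are equivalent.
\begin{enumerate}[\rm (a)]
\item Every module over $P$ has an interval cover.
\item Every module over $P$ has an interval resolution.
\item For no $y\in P$ is there an infinite chain of intervals $S_1\prec_yS_2\prec_y\cdots$.
\item $P$ is well-partially-ordered.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (a) and (b) are equivalent by definition.

(c)$\Rightarrow$(a). For any $M$, the morphism $\varphi\colon V\to M$ in \eqref{eq:phi} is right minimal by Lemma \ref{lem:minimal}(1). Let $V'$ have one summand $\I_S$ for each interval $S$ and each $f\colon\I_S\to M$. Let $\varphi'\colon V'\to M$ be the resulting interval approximation.

Each $f$ is a combination of elements of $\mathcal B_S$ plus a radical morphism. So $f=\varphi\pi_f+\varphi'\rho_f$, where $\pi_f\colon\I_S\to V$, and $\rho_f\colon\I_S\to V'$ lands in the summands whose interval is not $S$. Together these give morphisms $\pi$ and $\rho$ with $\varphi'(1-\rho)=\varphi\pi$. By Lemma \ref{lem:nakayama}, $1-\rho$ is invertible. Hence $\varphi'$ factors through $\varphi$.

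(a)$\Rightarrow$(c). Given an infinite chain, put $M=\prod_i\I_{S_i}$. For an interval $T\ni y$, the space $E_y(T)\subseteq k^{\N}$ is the product of the factors with $T\preceq_yS_i$. So it is zero, or it equals $E_y(S_i)$ for the least such $i$. By Lemma \ref{lem:top}, the bars containing $y$ are among the $S_i$, and $\beta_M(S_i)\leq1$. By Lemma \ref{lem:minimal}(2), an interval cover of $M$ would have countable dimension at $y$. This is impossible, since $M(y)=k^{\N}$ has uncountable dimension.

(d)$\Rightarrow$(c). Take morphisms $c_i\colon\I_{S_i}\to\I_{S_{i+1}}$ which are non-zero at $y$. Let $C_i=\bigcap_{j\geq i}\supp c_j$. The supports of the composites $\I_{S_i}\to\I_{S_j}$ form a descending chain of down sets of $S_i$, so they equal $C_i$ for large $j$. Thus $C_i$ is a down set of $S_i$, and an upset of $S_j$ for all large $j$.

It follows that $C_1\subseteq C_2\subseteq\cdots$ are upsets of their union. So $C_i$ equals a fixed set $C\ni y$ for large $i$. For large $j$, the set $C$ is both an upset and a down set of the connected set $S_j$. Hence $S_j=C$, and the chain is not strictly ascending.

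(c)$\Rightarrow$(d). Suppose that $a_i\not\leq a_j$ for all $i<j$. Assume first that some $z$ lies below infinitely many $a_i$. After passing to a subsequence, it lies below all of them. The sets $z\up\setminus\{a_1,\ldots,a_m\}\up$ are then intervals containing $z$, each a proper down set of the previous one. They form an infinite ascending chain for $\prec_z$.

Otherwise, use the connectedness of $P$ to choose finite connected sets $F_1\subseteq F_2\subseteq\cdots$ with $a_m\in F_m$. Each interval $F_m\up$ contains only finitely many $a_i$. So infinitely many of these intervals are distinct, and they form an ascending chain for $\prec_{a_1}$.
\end{proof}

\subsection{Modules glued from two upsets}

Let $P$ be filtered. For upsets $A$, $B$ and $\emptyset\neq H\subseteq A\cap B$, put
\[
 M(A,B,H):=\coker\big(\I_H\xrightarrow{(1,-1)}\I_A\oplus\I_B\big),\qquad\Delta:=(A\cap B)\setminus H.
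\]
Call a non-empty upset $U\subseteq A\cup B$ \emph{separating} if no component of $U\setminus H$ meets both $A\setminus B$ and $B\setminus A$. By Zorn's lemma, each separating upset lies in a maximal one. Let $\mathcal U$ be the set of maximal ones.

\begin{proposition}\label{prop:glued}
The interval cover of $M=M(A,B,H)$ has the form $\I_\Delta\oplus\bigoplus_{U\in\mathcal U}\I_U\to M$. Its kernel is isomorphic to the kernel of the sum of the inclusions $\bigoplus_{U\in\mathcal U}\I_U\to\I_{A\cup B}$.
\end{proposition}

\begin{proof}
Consider a non-zero morphism from an interval module $\I_S$ to $\I_U$, where $U$ is an upset. Its support is a non-empty upset of $P$ and a down set of $S$. Since $P$ is filtered, the support is all of $S$. Therefore
\begin{equation}\label{eq:upset}
 \text{$S$ is an upset contained in $U$, and the morphism is a multiple of the inclusion.}
\end{equation}

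The sum map gives an exact sequence $0\to\I_\Delta\to M\xrightarrow{s}\I_{A\cup B}\to0$. For a non-empty upset $U\subseteq A\cup B$, a lift of the inclusion $\I_U\to\I_{A\cup B}$ along $s$ has the form $(\lambda,1-\lambda)$ on $U\setminus H$. Here $\lambda$ must be constant on components, equal to $1$ on $U\setminus B$ and equal to $0$ on $U\setminus A$, and there is no other condition. So a lift exists if and only if $U$ is separating. Choose a lift for each $U\in\mathcal U$. Together with $\I_\Delta\to M$, these lifts define a morphism $\psi$ of the stated form.

Let $f\colon\I_S\to M$. If $sf=0$, then $f$ factors through $\I_\Delta$. Otherwise $S$ is a separating upset by \eqref{eq:upset}, so it lies in some $U\in\mathcal U$. Subtracting a multiple of the lift chosen for $U$ reduces to the first case. Thus $\psi$ is an interval approximation.

Let $\psi\rho=0$. No component of $\Delta$ is an upset, since every non-empty upset meets $H$. By \eqref{eq:upset}, $\rho$ maps $\I_\Delta$ into itself and $\I_U$ into $\I_\Delta\oplus\I_U$. It vanishes on $\I_\Delta$, where $\psi$ is injective. Its component $\I_U\to\I_U$ vanishes because $s\psi\rho=0$. So $\rho^2=0$, and $\psi$ is right minimal. The last claim follows from the snake lemma.
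\end{proof}

\begin{example}\label{ex:PL}
In $\R^2$, take $A=\{x_2\geq0\}$, $B=\{x_1\geq0\}$ and $H=\{x\in A\cap B\mid x_1+x_2\geq1\}$. Then $\Delta$ is a triangle. We claim that $\mathcal U$ consists of the pairwise incomparable upsets
\[
 U_r=\{x_1\geq r\}\cup\{x_2\geq1-r\},\qquad r\in[0,1].
\]
Each $U_r$ is separating, because its two half-planes lie in $B$ and $A$ respectively and meet inside $H$.

Conversely, suppose that an upset $U\subseteq A\cup B$ lies in no $U_r$. Then the open real intervals $J_x=(x_1,1-x_2)$, $x\in U$, cover $[0,1]$. So there are $x^0,\ldots,x^m\in U$ such that $0\in J_{x^0}$, $1\in J_{x^m}$ and consecutive intervals meet. We have $J_x\cap J_{x'}=J_{x\vee x'}$, and $J_x=\emptyset$ for $x\in H$. Hence $x^0\notin B$ and $x^m\notin A$ lie in one component of $U\setminus H$, and $U$ is not separating.

Thus the interval cover of $M(A,B,H)$ is $\I_\Delta\oplus\bigoplus_{r\in[0,1]}\I_{U_r}$. This module has a finite upset presentation in the sense of \cite{Mil}, but each of its interval approximations has uncountably many summands.
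\end{example}

\subsection{Products of totally ordered sets}

We use the following consequence of Nash-Williams' theory of better-quasi-orders \cite{NW}: the down sets of a finite product of well-ordered sets are well-partially-ordered by inclusion. For $\N^n$, see also \cite{Mac}. We also recall that a product of two well-partially-ordered sets is well-partially-ordered, and that every infinite subset of such a set contains an infinite chain.

\begin{theorem}\label{thm:grid}
Let $P$ be a finite product of non-empty totally ordered sets, at least two of which are infinite. Then the following conditions are equivalent.
\begin{enumerate}[\rm (a)]
\item Every pfd module over $P$ has an interval resolution.
\item Every pfd module over $P$ has an interval resolution with pfd terms.
\item The factors of $P$ are all well-ordered or all reverse well-ordered.
\end{enumerate}
If they fail, there is a module of pointwise dimension at most two such that the kernel of its interval cover has no interval cover.
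\end{theorem}

\begin{proof}
Clearly (b) implies (a). Assume (c). The upsets of $P$ are the complements of the down sets of $P$, and they are also the down sets of the opposite poset. So in both cases, every infinite set of pairs of upsets contains an infinite chain for inclusion in both entries.

Let $M$ be pfd and $y\in P$. For intervals $S,T\ni y$, an inclusion of $(S\up,S\up\setminus S)$ in $(T\up,T\up\setminus T)$ gives $S\preceq_yT$. By Lemma \ref{lem:top}, a chain of bars for $\prec_y$ has at most $\dim M(y)$ members. Hence only finitely many bars contain $y$. So the interval cover of $M$ and its kernel are pfd, and (b) follows by iterating Theorem \ref{thm:main}.

Now assume that (c) fails. Since two factors are infinite, one factor contains an infinite ascending sequence and a different factor contains an infinite descending sequence. Thus there are $p_1,p_2,\ldots\in P$ with one coordinate strictly increasing, another strictly decreasing and the others constant. Put $a_i=p_{2i-1}$, $b_i=p_{2i}$ and $c_i=a_i\vee b_i$, and let
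\[
 A=\{a_1,a_2,\ldots\}\up,\qquad B=\{b_1,b_2,\ldots\}\up,\qquad H=(A\cap B)\setminus\{c_1,c_2,\ldots\}.
\]
The only $p_l$ below $c_i$ are $a_i$ and $b_i$. So each $c_i$ is minimal in $A\cap B$, and $H$ is an upset. It contains $y:=c_1\vee c_2$. The sets
\[
 D_i^0=\{x\mid a_i\leq x<c_i\}\subseteq A\setminus B,\qquad D_i^1=\{x\mid b_i\leq x<c_i\}\subseteq B\setminus A
\]
are pairwise disjoint non-empty down sets of $A\cup B$.

No element of $A\setminus B$ is comparable with one of $B\setminus A$. The other elements of $(A\cup B)\setminus H$ comparable with $c_i$ are those of $D_i^0\cup D_i^1$. Hence a non-empty upset in $A\cup B$ is separating if and only if, for each $i$, it misses $D_i^0$ or $D_i^1$. So $\mathcal U$ consists of the sets
\[
 U_\sigma=(A\cup B)\setminus\bigcup_iD_i^{\sigma_i},\qquad\sigma\in\{0,1\}^{\N}.
\]
By Proposition \ref{prop:glued}, it suffices to show that $K=\ker(\bigoplus_\sigma\I_{U_\sigma}\to\I_{A\cup B})$ has no interval cover.

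The space $K(y)$ is spanned by the differences $e_\sigma-e_\tau$ of standard basis vectors. Let $S\ni y$ be a bar of $K$, and form the spaces $E_y$ for $K$. By \eqref{eq:upset}, $S$ is an upset, and $E_y(S)$ is spanned by the $e_\sigma-e_\tau$ with $\sigma,\tau$ in $\Phi:=\{\sigma\mid S\subseteq U_\sigma\}$. The set $\Phi$ is a product of non-empty subsets of $\{0,1\}$. Call a coordinate \emph{free} if its factor has two elements.

If $\sigma,\tau\in\Phi$ agree in a free coordinate $l$, then $U_\sigma\cap U_\tau$ contains $D_l^{1-\sigma_l}$, which $S$ misses. So $S\subsetneq U_\sigma\cap U_\tau$, and $e_\sigma-e_\tau\in E_y^-(S)$. If there were two free coordinates, every difference would be a sum of two differences of this kind, and $S$ would not be a bar. Hence $E_y(S)$ is spanned by a single vector $e_\sigma-e_\tau$, where $\sigma$ and $\tau$ differ in one coordinate.

If $K$ had an interval cover, these vectors would span $K(y)$ by Lemma \ref{lem:minimal}(2). But they are all killed by the functional which adds the coefficients of the eventually zero sequences. This functional does not kill $e_{(0,0,\ldots)}-e_{(1,1,\ldots)}\in K(y)$. So $K$ has no interval cover, and (a) fails.
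\end{proof}

\end{document}
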